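\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm-main}}
\newtheorem*{thmB}{Theorem \ref{thm-global}}
\newtheorem*{thmC}{Theorem \ref{thm-base}}
\theoremstyle{definition}
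\newtheorem{ex}[thm]{Example}

\title{Timelike curvature bounds for generalized cones:\\ A complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which generalized cones $I\times_fX$ have a synthetic timelike curvature bound, where $f$ is any positive continuous function and $X$ is any length space with more than one point. The cone has timelike curvature bounded below by $K$ if and only if $f''\le Kf$ distributionally and $X$ has Alexandrov curvature at least $\esssup(ff''-f'^2)$. The dual statement holds for upper bounds. For geodesic fibers we also decide when the bounds hold globally, and we extend the characterization to warped products over smooth spacetimes of any dimension. Applications include singularity theorems for continuous warping functions and rigidity under two-sided bounds.
\end{abstract}

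\tableofcontents

\section{Introduction}

Warped products are a basic source of spaces with curvature bounds. For metric spaces their curvature is well understood: Alexander and Bishop found conditions on the base, the fiber and the warping function that imply an Alexandrov bound \cite{AB04}, and later proved that these conditions are necessary \cite{AB16}.

The Lorentzian counterparts with one-dimensional base are the \emph{generalized cones} $Y=I\times_fX$ of Alexander, Graf, Kunzinger and S\"amann \cite{AGKS}. They model the line element $-dt^2+f(t)^2d_X^2$ within the theory of Lorentzian length spaces \cite{KS}. For geodesic $X$ it is shown in \cite[Thm.~5.3]{AGKS} that a timelike curvature bound passes from $I\times_f\mathbb M^2(\kappa)$ to $Y$ if $X$ has the corresponding bound $\kappa$. Together with \cite{AB08}, this gives the lower bound $K$ for $Y$ whenever $f$ is smooth and
\begin{equation}\label{eq-old}
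f''\le Kf,\qquad X\text{ has curvature bounded below by }\sup\,(Kf^2-f'^2),
\end{equation}
and dually for upper bounds \cite[Cor.~5.4]{AGKS}. Conversely, the first condition is necessary if $f$ is smooth \cite[Thm.~6.2]{AGKS}. A bound for $X$ is recovered in \cite[Thm.~5.7]{AGKS} only if $I\times_f\mathbb M^2(\kappa)$ has the \emph{opposite} bound $K$, which forces $f''=Kf$. Non-smooth warping functions and more general bases are left there as open problems.

Recently Ketterer \cite[Thm.~1.1]{Ket} proved that \eqref{eq-old} is sufficient for a lower bound also if $f$ is not smooth. He points out that, unlike in the metric case, these conditions are not necessary. For synthetic timelike Ricci bounds, concavity of $f$ has been derived by Soultanis \cite{Sou} and by Calisti, Ketterer and S\"amann \cite{CKS}, and the quantity $\sup(ff''-f'^2)$ appears for two-dimensional weighted cones in \cite[Thm.~4.10]{CKS}. For smooth spacetimes, Beran, Kunzinger, Ohanyan and Rott \cite{BKOR} showed that synthetic timelike bounds are equivalent to bounds on the sectional curvature of timelike planes, and strictly weaker than the bounds of \cite{AB08}. In this paper we give conditions that are necessary and sufficient for arbitrary generalized cones.

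\subsection{Main results and outline of the paper}

If $f''-Kf$ has a sign as a distribution, then $f$ is twice differentiable almost everywhere, and we set
\[
k_f:=ff''-f'^2,\qquad \kappa_f^+:=\esssup_I k_f,\qquad \kappa_f^-:=\essinf_I k_f .
\]
A lower curvature bound $+\infty$, or an upper bound $-\infty$, means that every real number is such a bound. Our main result is the following.

\begin{thmA}
Let $X$ be a length space with at least two points, $f\colon I\to(0,\infty)$ continuous and $K\in\R$. Then $I\times_fX$ has timelike curvature bounded below (above) by $K$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $f''-Kf\le0$ $(f''-Kf\ge0)$ in the sense of distributions, and
\item $X$ has curvature bounded below by $\kappa_f^+$ (above by $\kappa_f^-$).
\end{enumerate}
\end{thmA}

The fiber need not be complete, locally compact or geodesic. Condition (b) does not involve $K$. Since $f''\le Kf$ gives $k_f\le Kf^2-f'^2$, the theorem contains the criterion \eqref{eq-old}, and the gap between the two constants can be infinite (Example~\ref{ex}). For smooth $f$ and geodesic $X$, the ``if'' part could also be assembled from \cite[Thm.~5.3]{AGKS} and \cite{BKOR}.

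The main difficulty is the necessity of (b). Timelike triangles detect the sharp constant only as their sides become null, and then their projections to $X$ are almost degenerate. We therefore have to show that almost degenerate triangles already determine the Alexandrov curvature of $X$.

The same method settles global comparison. Put $\eta(I):=\int_I1/f$, and let $\varpi_\kappa$ be the diameter of the model plane $\mathbb M^2(\kappa)$.

\begin{thmB}
Let $X$ be a geodesic space with at least two points and $Y=I\times_fX$.
\begin{enumerate}[label=(\roman*)]
\item Every lower timelike curvature bound of $Y$ holds globally.
\item $Y$ has timelike curvature globally bounded above by $K$ if and only if $f''\ge Kf$ and, for each real $\kappa\ge\kappa_f^-$, all triangles in $X$ of perimeter less than $2\min\{\eta(I),\varpi_\kappa\}$ satisfy upper $\kappa$-comparison.
\end{enumerate}
\end{thmB}

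General globalization theorems are due to \cite{BHNR,BNR}. Theorem~\ref{thm-global} does not use them, and $Y$ need not be globally hyperbolic. Our third result allows a base of any dimension.

\begin{thmC}
Let $(N,g)$ be a smooth strongly causal spacetime, $f\colon N\to(0,\infty)$ smooth and $X$ a geodesic space with at least two points. Then $N\times_fX$ has timelike curvature bounded below (above) by $K$ if and only if
\begin{enumerate}[label=(\alph*)]
\item all timelike planes of $N\times_f\R$ have sectional curvature $\le K$ $(\ge K)$, and
\item $X$ has curvature bounded below by the supremum (above by the infimum) of $f\Hess f(u,u)+g(\nabla f,\nabla f)$ over all unit timelike $u\in TN$.
\end{enumerate}
\end{thmC}

The rest of this introduction fixes notation. Section~\ref{sec-tau} computes the time separation of a cone and its second variation. Section~\ref{sec-metric} contains the metric argument on almost degenerate triangles. The three theorems are proved in Sections~\ref{sec-cb} and~\ref{sec-base}. In Section~\ref{sec-sing} we extend the singularity theorem of \cite{AGKS} to continuous $f$, obtain one that holds for every lower bound $K$, and prove rigidity under two-sided bounds.

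\subsection{Conventions}

We treat both kinds of bounds at once. Put $\vs=1$ for lower and $\vs=-1$ for upper bounds, and write
\[
a\preceq b\quad\text{for}\quad \vs a\le\vs b,\qquad\qquad a\prec b\quad\text{for}\quad\vs a<\vs b.
\]
``Bounded by'' refers to the kind of bound selected by $\vs$.

A continuous function $u$ of one variable is \emph{$\vs$-semiconcave} if locally $u''\preceq\mathrm{const}$ as distributions. Then $u'$ is locally of bounded variation and the singular part of $u''$ is $\preceq0$. A point is \emph{regular} for $u$ if the right derivative of $u$ is differentiable there. Almost all points are regular, and at these $u$ has a second order Taylor expansion. For $\vs$-semiconcave $u$ and continuous $F$, the inequality $u''\preceq F(u,u')$ holds distributionally if and only if it holds almost everywhere, and then it holds at every regular point.

Let $\sn_\kappa$ solve $u''+\kappa u=0$, $u(0)=0$, $u'(0)=1$, and put $\ct_\kappa:=\sn_\kappa'/\sn_\kappa$. Thus $\ct_\kappa(r)=1/r-\kappa r/3+O(r^3)$. For the timelike bound $K$ we abbreviate
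\[
S:=\sn_{-K},\qquad M(\lambda):=\int_0^\lambda S,\qquad D_K:=\varpi_{-K},
\]
so that $S''=KS$ and $M''=S'=KM+1$. We use the usual maximum principle:
\begin{itemize}
\item[(MP)] Let $u$ be continuous on $[0,\ell]$, $\ell<D_K$, with $u''\succeq Ku$. If $u\preceq0$ at both endpoints, then $u\preceq0$. If $u(0)=0$ and $u'(0+)\succeq0$, then $u\succeq0$.
\end{itemize}

\subsection{Alexandrov spaces}

We write $|xy|$ for distances and $B_\delta(o)$ for open balls. Geodesics are minimizing and have unit speed. A geodesic triangle of perimeter less than $2\varpi_\kappa$ satisfies \emph{$\kappa$-comparison} if $|xy|\succeq|\tilde x\tilde y|$ for all points $x,y$ on its sides and the corresponding points of its comparison triangle in $\mathbb M^2(\kappa)$.

A \emph{$\kappa$-domain} is an open set of diameter less than $\varpi_\kappa/2$ such that any two of its points are joined by a geodesic of $X$, and all triangles with vertices in it satisfy $\kappa$-comparison. A length space has \emph{curvature bounded by $\kappa$} if it is covered by $\kappa$-domains. The following facts are standard \cite{AKP,BBI,BH}. In them $\beta$ is a geodesic avoiding $x$, and $r(\sigma):=|x\beta(\sigma)|$.
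\begin{itemize}
\item[(A1)] A triangle satisfying $\kappa$-comparison also satisfies $\kappa'$-comparison for $\kappa'\preceq\kappa$, as long as its perimeter is less than $2\varpi_{\kappa'}$. Its angles are $\succeq$ the comparison angles. Hence, if the triangles $x\beta(0)\beta(\sigma)$ satisfy $\kappa$-comparison for small $\sigma$, then $r'(0+)\preceq-\cos\angle([\beta(0)x],\beta)$.
\item[(A2)] Under a curvature bound, the sum of two adjacent angles is $\preceq\pi$.
\item[(A3)] If $r<\varpi_\kappa$ and the triangles formed by $x$ and short subsegments of $\beta$ satisfy $\kappa$-comparison, then $r$ is $\vs$-semiconcave and
\begin{equation}\label{eq-A3}
r''\preceq\ct_\kappa(r)(1-r'^2).
\end{equation}
Conversely, suppose that any two points of a ball are joined by a geodesic, and that this conclusion holds for all $x$ and $\beta$ in the ball. Then a smaller concentric ball is a $\kappa$-domain.
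\end{itemize}
We also need two globalization theorems.
\begin{itemize}
\item[(A4)] If a geodesic space has curvature bounded below by $\kappa$, its completion is an Alexandrov space of curvature $\ge\kappa$ \cite{Pet}. In particular, all triangles of perimeter less than $2\varpi_\kappa$ satisfy lower $\kappa$-comparison.
\item[(A5)] Let $X$ have curvature bounded above by $\kappa$, and let $\ell\le\varpi_\kappa$. Suppose that points at distance less than $\ell$ are joined by unique geodesics, which vary continuously with an endpoint. Then all triangles of perimeter less than $2\ell$ satisfy upper $\kappa$-comparison. This is Alexandrov's patchwork \cite[II.4.9 and II.1.7]{BH}.
\end{itemize}

\subsection{Timelike curvature bounds}

We use the terminology of \cite{KS,AGKS}. A \emph{maximizer} is a causal curve between timelike related points whose $\tau$-length equals their time separation. The function $\tau$ is additive along it. A \emph{timelike triangle} consists of points $x\ll y\ll z$ and three maximizers joining them. If $\tau(x,z)<D_K$, it has a comparison triangle in the Lorentzian model plane $\mathbb L^2(K)$. It satisfies \emph{timelike comparison} if
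\[
\tau(w_1,w_2)\preceq\tilde\tau(\tilde w_1,\tilde w_2)
\]
for all points $w_1,w_2$ on its sides and the corresponding points $\tilde w_1,\tilde w_2$.

An open set $U$ is a \emph{comparison neighborhood} if $\tau$ is finite and continuous on $U\times U$, timelike related points of $U$ are joined by a maximizer in $U$, and all timelike triangles in $U$ with $\tau(x,z)<D_K$ satisfy timelike comparison. A space has \emph{timelike curvature bounded by $K$} if it is covered by such sets. The bound is \emph{global} if the whole space is one.

Put $\tau_s(v,w):=\max\{\tau(v,w),\tau(w,v)\}$. Let $\tilde v$ be a vertex of a comparison triangle and $\tilde\gamma$ the opposite side, with unit speed. By the law of cosines in $\mathbb L^2(K)$,
\begin{equation}\label{eq-model}
M\big(\tilde\tau_s(\tilde v,\tilde\gamma)\big)=\max\{\tilde m,0\},\qquad\text{where }\ \tilde m''=K\tilde m+1.
\end{equation}
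Now let $\gamma$ be a unit speed maximizer on which $0<\tau(v,\cdot)<D_K$, and let $m:=M(\tau(v,\gamma))$. If the triangles formed by $v$ and subsegments of $\gamma$ satisfy timelike comparison, then on each subinterval $m$ is $\preceq$ the solution of $\tilde m''=K\tilde m+1$ with the same boundary values. Therefore (cf.\ \cite{BKR})
\begin{equation}\label{eq-hess}
\ddot m\succeq Km+1\qquad\text{in the sense of distributions.}
\end{equation}

\section{The time separation of a generalized cone}\label{sec-tau}

Let $I$ be an open interval, $f\colon I\to(0,\infty)$ continuous and $X$ a length space. An absolutely continuous curve $(\alpha,\beta)$ in $Y=I\times_fX$, with $\dot\alpha>0$, is future directed causal (timelike) if $(f\circ\alpha)v_\beta\le\dot\alpha$ (resp.\ $<$) almost everywhere, where $v_\beta$ is the metric speed. Its length is $\int(\dot\alpha^2-(f\circ\alpha)^2v_\beta^2)^{1/2}$, and $\tau$ is the supremum of lengths. This makes $Y$ a Lorentzian pre-length space \cite[Prop.~3.26]{AGKS}. Bars denote fiber components of points.

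For $p\in\R$ put $e(\xi,p):=\sqrt{1+p^2/f(\xi)^2}$. For $s,t\in I$ put $\eta(s,t):=\int_s^t1/f$, and let $\Phi,R,Q,\Lambda$ be the following functions of $(s,t,p)$:
\[
\Phi:=\int_s^te,\qquad R:=\partial_p\Phi=\int_s^t\frac{p}{f^2e},\qquad Q:=\partial_pR=\int_s^t\frac1{f^2e^3},\qquad \Lambda:=\Phi-pR=\int_s^t\frac1e .
\]
For $s<t$ the map $p\mapsto R$ is a diffeomorphism of $\R$ onto $(-\eta(s,t),\eta(s,t))$. Its inverse $p(s,t,r)$ is $C^1$ in all variables. For $s<t$ and $|r|<\eta(s,t)$ set
\[
T(s,t,r):=\min_{p\in\R}\big(\Phi(s,t,p)-pr\big)=\Lambda\big(s,t,p(s,t,r)\big),
\]
and put $T:=0$ otherwise. Then $T$ is continuous, because $p(s,t,r)\to\infty$ as $r$ approaches $\eta(s,t)>0$. Where $T>0$ it is $C^1$, and with $p=p(s,t,r)$,
\begin{equation}\label{eq-dT}
\partial_sT=-e(s,p),\qquad\partial_tT=e(t,p),\qquad\partial_rT=-p.
\end{equation}
The \emph{lift with momentum $q\ge0$} of a geodesic $\beta$ is the curve
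\begin{equation}\label{eq-lift}
\gamma(\lambda)=\big(t(\lambda),\beta(\sigma(\lambda))\big),\qquad \dot t=\pm e(t,q),\quad\dot\sigma=q/f(t)^2 .
\end{equation}
It is timelike and has unit speed. The following lemma is an explicit form of the fiber independence in \cite[Thm.~3.29]{AGKS}.

\begin{lem}\label{lem-tau}
Let $x=(s,\bx)$, $y=(t,\by)$ and $d=|\bx\by|$. Then $\tau(x,y)=T(s,t,d)$. If $x\ll y$, the maximizers from $x$ to $y$ are, up to parametrization, exactly the lifts with momentum $p(s,t,d)$ of the geodesics from $\bx$ to $\by$.
\end{lem}

\begin{proof}
If there is a causal curve $(\alpha,\beta)$ from $x$ to $y$, then $s<t$ and $d\le\int v_\beta\le\eta(s,t)$. For $p\ge0$ the reverse Cauchy--Schwarz inequality gives
\[
(\dot\alpha^2-f^2v_\beta^2)^{1/2}\le e(\alpha,p)\dot\alpha-pv_\beta.
\]
Hence $\tau(x,y)\le\Phi(s,t,p)-pd$ for all $p\ge0$, and so $\tau(x,y)\le T(s,t,d)$. Conversely, let $\beta$ be a unit speed curve from $\bx$ to $\by$ of length $r<\eta(s,t)$, and let $p=p(s,t,r)$. Then $\xi\mapsto(\xi,\beta(R(s,\xi,p)))$ is timelike and has length $T(s,t,r)$. Letting $r\to d$ proves the formula. The formula shows that lifts of geodesics are maximizers.

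Let $z=(\xi,\bz)$ be an interior point of a maximizer, and let $p=p(s,t,d)$. Then
\[
\tau(x,y)=\tau(x,z)+\tau(z,y)\le\Phi(s,\xi,p)-p|\bx\bz|+\Phi(\xi,t,p)-p|\bz\by|\le\tau(x,y).
\]
Since $\Phi$ is strictly convex in $p$ and $\Phi>p\eta$, equality forces $|\bx\bz|=R(s,\xi,p)$ and $|\bz\by|=R(\xi,t,p)$. Apply this to the subarc from $z$ to $y$, which has the same $p$. It follows that any two points of the maximizer, at times $\xi<\xi'$, have fiber distance $R(\xi,\xi',p)$. So the maximizer is the lift of a geodesic.
\end{proof}

For the rest of this section $f$ is $\vs$-semiconcave. Condition (a) of Theorem~\ref{thm-main} and the constant in (b) are encoded in the Radon measures
\[
\mu:=Kf-f'',\qquad\nu_\kappa:=\kappa+f'^2-ff''.
\]
If $f$ is differentiable at $t$ and $0<\Lambda=\Lambda(s,t,p)<D_K$, we define
\[
\cA:=f^2e^2\,\frac{S'(\Lambda)}{S(\Lambda)}-eff'-\frac1Q,\qquad\cB:=f^2\,\frac{S'(\Lambda)}{S(\Lambda)}-eff',
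\]
where $f$, $f'$ and $e$ are evaluated at $t$.

\begin{lem}[Second variation]\label{lem-var}
Let $x=(s,\bx)$, and let $\gamma$ be a lift \eqref{eq-lift} on which $h:=\tau(x,\gamma)$ takes values in $(0,D_K)$. Put $m:=M\circ h$ and $r:=|\bx\beta|$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $q>0$ and $\beta$ avoids $\bx$. Then $r$ is $\vs$-semiconcave if and only if $-m$ is. In that case, let $\sigma(\lambda)$ be regular for $r$ and let $f$ be differentiable at $t(\lambda)$. Then $\lambda$ is regular for $-m$, and with $p=p(s,t,r)$ and $e=e(t,p)$,
\begin{equation}\label{eq-var}
\frac{\ddot m-Km-1}{S(h)}=\cA\Big(r'\dot\sigma-\frac{p\,\dot t}{f^2e}\Big)^2+\dot\sigma^2\big(\cB\,(1-r'^2)-p\,r''\big).
\end{equation}
\item If $q=0$ or $\beta$ passes through $\bx$, then $m$ is locally $C^{1,1}$, and $\ddot m-Km-1$ is almost everywhere a non-negative multiple of $\cA$.
\end{enumerate}
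\end{lem}

\begin{proof}
(i) Write $\varrho:=r\circ\sigma$. By \eqref{eq-dT},
\[
\dot h=e\dot t-p\dot\varrho=e\dot t-p\dot\sigma\,r'(\sigma).
\]
The functions $e\dot t$ and $p\dot\sigma$ are locally Lipschitz in $\lambda$, and $p\dot\sigma>0$. This gives the assertions on semiconcavity and regularity.

Put $Z:=\dot\varrho-p\dot t/(f^2e)$. Differentiating $\varrho=R(s,t,p)$, the definition of $e$, and \eqref{eq-lift}, we find
\[
\dot p=\frac ZQ,\qquad\dot e=\frac{p\dot p}{f^2e}-\frac{p^2f'\dot t}{f^3e},\qquad\ddot t=-ff'\dot\sigma^2,\qquad\ddot\varrho=r''\dot\sigma^2-2\frac{f'}f\dot t\dot\varrho .
\]
Hence
\begin{align*}
\ddot h&=-\frac{Z^2}Q-\frac{p^2f'}{f^3e}\dot t^2+2p\frac{f'}f\dot t\dot\varrho-eff'\dot\sigma^2-pr''\dot\sigma^2\\
&=-\Big(\frac1Q+eff'\Big)Z^2-\dot\sigma^2\big(eff'(1-r'^2)+pr''\big).
\end{align*}
Moreover, $\dot h^2-f^2e^2Z^2=\dot t^2-f^2\dot\varrho^2=1+f^2\dot\sigma^2(1-r'^2)$. Inserting both identities into
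\[
\ddot m-Km-1=S(h)\ddot h+S'(h)(\dot h^2-1)
\]
yields \eqref{eq-var}.

(ii) If $q=0$, then $\varrho$ is constant. If $\beta(\sigma_0)=\bx$, we may replace $r$ by $\sigma-\sigma_0$, since $T$ is even in $r$. In both cases the computation applies, and the last term of \eqref{eq-var} vanishes.
\end{proof}

The signs of the coefficients are given by two Wronskian identities. A subscript $\xi$ means evaluation at $(s,\xi,p)$.

\begin{lem}\label{lem-wr}
Whenever $\cA$ is defined,
\begin{equation}\label{eq-wr1}
\cA=f(t)e(t,p)\int_{(s,t)}\frac{S(\Lambda_\xi)Q_\xi}{S(\Lambda_t)Q_t}\,d\mu(\xi).
\end{equation}
If in addition $0<R_t<\varpi_\kappa$, then
\begin{equation}\label{eq-wr2}
\cB-p\ct_\kappa(R_t)=f(t)\int_{(s,t)}\frac{S(\Lambda_\xi)\sn_\kappa(R_\xi)}{S(\Lambda_t)\sn_\kappa(R_t)}\,\frac1{e}\Big(d\mu+\frac{p^2}{f^3}\,d\nu_\kappa\Big)(\xi).
\end{equation}
\end{lem}

\begin{proof}
Fix $s$ and $p$, and let $\partial:=e\,\frac d{d\xi}$ denote differentiation with respect to $\Lambda$. Consider $j_1:=feQ$ and $j_2:=f\sn_\kappa(R)$, which vanish at $\xi=s$. They satisfy
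\[
\partial j_1=f'Q+\frac1{fe},\qquad\partial j_2=ef'\sn_\kappa(R)+\frac pf\sn_\kappa'(R).
\]
These functions have bounded variation. Differentiating once more gives, as measures,
\[
Kj_1\,d\Lambda-d(\partial j_1)=Q\,d\mu,\qquad Kj_2\,d\Lambda-d(\partial j_2)=\frac{\sn_\kappa(R)}e\Big(d\mu+\frac{p^2}{f^3}\,d\nu_\kappa\Big).
\]
The Wronskians $W_i:=S'(\Lambda)j_i-S(\Lambda)\partial j_i$ vanish at $s$ and satisfy $dW_i=S(\Lambda)\big(Kj_i\,d\Lambda-d(\partial j_i)\big)$. At $\xi=t$ we have
\[
\cA=\frac{fe\,W_1}{S(\Lambda)Q},\qquad\cB-p\ct_\kappa(R)=\frac{f\,W_2}{S(\Lambda)\sn_\kappa(R)}.
\]
Integration over $(s,t)$ finishes the proof.
\end{proof}

\section{Alexandrov bounds from almost radial directions}\label{sec-metric}

In this section $X$ is a length space. We show that an error in \eqref{eq-A3} which is quadratic in $1-r'$ can be removed. Let $x\in X$, let $O\subseteq X$ be open, let $A$ be a continuous function and $E\ge0$. We say that $H(x,O,A,E)$ holds if, along every geodesic $\beta$ in $O\setminus\{x\}$, the function $r=|x\beta|$ is $\vs$-semiconcave and
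\begin{equation}\label{eq-H}
r''\preceq A(r)(1-r'^2)+\vs E\,r\,(1-r')^2.
\end{equation}
Put $\cE_\delta(x,z):=\{w\in X:|xw|+|wz|<|xz|+\delta\}$.

The next lemma inserts an intermediate point on $[xz]$. This device is familiar from proofs of the globalization theorem, see for example \cite{Pet}.

\begin{lem}\label{lem-prop}
Let $[xz]$ be a geodesic in a $\kappa_0$-domain, let $y$ be an interior point of it, and put $a=|xy|$, $b=|yz|$. Suppose that $y$ and $z$ lie in a common $\kappa$-domain, and that $H(x,O,A,E)$ holds with $O\supseteq\cE_\delta(x,z)$ for some $\delta>0$. If $\beta$ is a geodesic with $\beta(0)=z$ and $0$ is regular for $r=|x\beta|$, then
\[
r''(0)\preceq\hat A\,\big(1-r'(0)^2\big),
\]
where
\[
\hat A:=\ct_\kappa(b)-\frac{\Gamma}{\sn_\kappa(b)^2},\qquad \Gamma:=\int_0^b\exp\Big(-2\int_a^{a+u}A\Big)\,du .
\]
\end{lem}

\begin{proof}
For small $\eps>0$ let $\zeta\colon[0,b_\eps]\to X$ be a geodesic from $y$ to $\beta(\eps)$. Put $\rho:=|x\zeta|$ and $w:=1-\rho'\in[0,2]$. Then
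\begin{equation}\label{eq-intw}
r(\eps)=a+b_\eps-\int_0^{b_\eps}w .
\end{equation}
Since $|b_\eps-b|\le\eps$ and $r(\eps)\ge a+b-\eps$, we have $\int w\le2\eps$. Thus $|\rho(u)-a-u|\le2\eps$. Also $\rho(u)+|\zeta(u)z|\le a+b+2\eps$, so $\zeta$ lies in $O\setminus\{x\}$.

Along $\zeta$, inequality \eqref{eq-H} reads $w'\succeq-Gw$ with
\[
G:=2A(\rho)+\big(\vs E\rho-A(\rho)\big)w.
\]
So $w\exp(\int G)$ is monotone, and $w(u)\succeq w(0+)\exp(-\int_0^uG)$. By the estimates above, $\int_0^uG\to2\int_a^{a+u}A$ uniformly in $u$ as $\eps\to0$.

Let $\tilde\theta$ and $\tilde\alpha$ be the $\kappa$-comparison angles of the triangle $yz\beta(\eps)$ at $y$ and at $z$. By (A1) and (A2),
\[
\rho'(0+)\preceq-\cos\angle([yx],\zeta)\preceq\cos\angle([yz],\zeta)\preceq\cos\tilde\theta .
\]
Therefore $\int w\succeq(1-\cos\tilde\theta)(\Gamma+o(1))$. With $c_\eps:=-\cos\tilde\alpha$, the laws of cosines and sines in $\mathbb M^2(\kappa)$ give
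\[
b_\eps=b+c_\eps\eps+\tfrac12\ct_\kappa(b)(1-c_\eps^2)\eps^2+O(\eps^3),\qquad1-\cos\tilde\theta=\frac{(1-c_\eps^2)\eps^2}{2\sn_\kappa(b)^2}+O(\eps^3).
\]
So \eqref{eq-intw} becomes
\begin{equation}\label{eq-taylor}
r(\eps)\preceq r(0)+c_\eps\eps+\tfrac12\hat A(1-c_\eps^2)\eps^2+o(\eps^2).
\end{equation}

Let $\alpha_\pm$ be the angles between $[zx]$ and the two halves of $\beta$. By (A1) and (A2) we have $r'(0)\preceq-\cos\alpha_+$ and $-r'(0)\preceq-\cos\alpha_-\preceq\cos\alpha_+$. Hence $r'(0)=-\cos\alpha_+$, and (A1) gives $c_\eps\preceq r'(0)$. For small $\eps$ the function $c\mapsto c\eps+\frac12\hat A(1-c^2)\eps^2$ is increasing on $[-1,1]$. We may thus replace $c_\eps$ by $r'(0)$ in \eqref{eq-taylor}, and the claim follows.
\end{proof}

\begin{thm}\label{thm-thin}
Let $W=B_\delta(o)$ be a ball in which any two points are joined by a geodesic of $X$. Suppose that $H(x,W,A,E)$ holds for all $x\in W$, where
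\[
A(r)=\frac1r-\frac k3\,r+o(r)\qquad(r\to0).
\]
Then $o$ lies in a $\kappa$-domain for every $\kappa\prec k$.
\end{thm}

\begin{proof}
At a regular point we may orient $\beta$ so that $r'\ge0$. Then $(1-r')^2\le1-r'^2$, so
\[
r''\preceq(A(r)+\vs Er)(1-r'^2).
\]
For small $r$ this implies \eqref{eq-A3} with the constant $\kappa_0:=k-\vs(3E+1)$. By (A3), a ball about $o$ is a $\kappa_0$-domain.

For $x,z$ close to $o$, apply Lemma~\ref{lem-prop} with $\kappa=\kappa_0$ and $O=W$, and let $y\to z$. Then $\Gamma=b-A(|xz|)b^2+o(b^2)$, so $\hat A\to A(|xz|)$. Hence $r''\preceq A(r)(1-r'^2)$ near $o$. If $\kappa\prec k$, then $A(r)\preceq\ct_\kappa(r)$ for small $r$, and (A3) applies again.
\end{proof}

These domains may shrink as $\kappa\to k$, so a further argument is needed to reach the limiting constant. For lower bounds on geodesic spaces one could quote (A4). The following proof covers all length spaces.

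\begin{prop}\label{prop-closed}
Let $\kappa\in\R$. If $X$ has curvature bounded by every $\kappa'\prec\kappa$, then it has curvature bounded by $\kappa$.
\end{prop}

\begin{proof}
For upper bounds fix $\kappa_0>\kappa$. A small ball about a given point is a convex $\kappa_0$-domain, so its geodesics are unique and vary continuously. By (A5) it is a $\kappa'$-domain for all $\kappa'\in(\kappa,\kappa_0)$, and hence a $\kappa$-domain.

For lower bounds fix $\kappa_0<\kappa$ and a $\kappa_0$-domain $B_{20\delta}(o)$ with $40\delta<\varpi_\kappa$. Let $\kappa'\in(\kappa_0,\kappa)$, let $x_0\ne z_0$ lie in $B_\delta(o)$, and let $x$ be an interior point of a geodesic $[x_0z_0]$.

\emph{Step 1: the sets $\cE_\eps(x,z_0)$ shrink to $[xz_0]$ as $\eps\to0$.} Let $z_n\in\cE_{\eps_n}(x,z_0)$ with $\eps_n\to0$ and $|xz_n|\to u>0$. The triangle inequality gives $|x_0z_n|\to|x_0x|+u$. By (A1) the angle $x_0xz_n$ tends to $\pi$, so by (A2) the angle $z_0xz_n$ tends to $0$. By (A1) again, $z_n$ converges to the point of $[xz_0]$ at distance $u$ from $x$.

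Since $[xz_0]$ is compact, there are thus $\eps,b\in(0,\delta)$ such that $B_{2b}(z)$ is a $\kappa'$-domain for every $z\in O:=\cE_\eps(x,z_0)$. Note that $|xz|<3\delta$ on $O$.

\emph{Step 2: $H(x,O,\ct_{\kappa'},0)$ holds.} Let $\kappa_1$ be the largest number in $[\kappa_0,\kappa']$ for which $H(x,O,\ct_{\kappa_1},0)$ holds, and suppose $\kappa_1<\kappa'$. At points with $r<2b$, inequality \eqref{eq-A3} holds with the constant $\kappa'$.

Let $z\in O$ with $r=|xz|\ge2b$. By the triangle inequality, $\cE_{\eps'}(x,z)\subseteq O$ for some $\eps'>0$. So Lemma~\ref{lem-prop} applies with $A=\ct_{\kappa_1}$ and the $\kappa'$-domain $B_{2b}(z)$. It gives the coefficient
\[
\hat A=\ct_{\kappa'}(b)-\frac{\sn_{\kappa_1}(r-b)\sn_{\kappa_1}(b)}{\sn_{\kappa'}(b)^2\sn_{\kappa_1}(r)}<\ct_{\kappa_1}(b)-\frac{\sn_{\kappa_1}(r-b)}{\sn_{\kappa_1}(b)\sn_{\kappa_1}(r)}=\ct_{\kappa_1}(r).
\]
The gap is uniform for $r\in[2b,3\delta]$. This contradicts the maximality of $\kappa_1$.

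\emph{Step 3.} Let $\beta(0)=z_0$, where $0$ is regular for $r_0:=|x_0\beta|$. For $r=|x\beta|$ we have $r_0\le r+|x_0x|$, with equality at $0$. As $r$ is semiconcave, it follows that $r'(\sigma)\to r_0'(0)$ as $\sigma\to0$. Integrating the inequality of Step~2 twice, we obtain
\[
r_0''(0)\le\ct_{\kappa'}(|xz_0|)\big(1-r_0'(0)^2\big).
\]
Now let $x\to x_0$ and $\kappa'\to\kappa$, and apply (A3).
\end{proof}

\section{Curvature bounds}\label{sec-cb}

Write $\kappa_f$ for $\kappa_f^+$ if $\vs=1$ and for $\kappa_f^-$ if $\vs=-1$.

\begin{thm}\label{thm-main}
Let $X$ be a length space with at least two points and $f\colon I\to(0,\infty)$ continuous. Then $Y=I\times_fX$ has timelike curvature bounded by $K$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $f''\preceq Kf$ in the sense of distributions, and
\item $X$ has curvature bounded by $\kappa_f$.
\end{enumerate}
\end{thm}

\subsection{Necessity}

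Suppose that $Y$ has timelike curvature bounded by $K$, and fix $(t,o)\in Y$. Choose an open interval $J\Subset I$ about $t$ with $|J|<D_K/2$. Choose $\delta>0$ with $2\delta<\eta(\inf J,t)$, and do this so that $J\times B_{2\delta}(o)$ lies in a comparison neighborhood. Put $W:=B_\delta(o)$.

Any two points of $W$ are the fiber components of timelike related points of $J\times W$. By Lemma~\ref{lem-tau} they are joined by a geodesic, and all such geodesics lie in $B_{2\delta}(o)$. Hence every timelike triangle with vertices in $J\times W$ satisfies timelike comparison.

\begin{prop}\label{prop-f}
Condition (a) holds.
\end{prop}

\begin{proof}
As $X$ is a length space with more than one point, there is a non-constant geodesic $\beta$ with $\beta(0)=o$. Let $t_0<t_1<t_2$ lie in $J$, and write $f_i=f(t_i)$. For small $d>0$ consider
\[
x=(t_0,o)\ll y=(t_1,\beta(d))\ll z=(t_2,o).
\]
We join $x$ to $z$ vertically, and use lifts of $\beta$ and of its reverse for the other two sides. Their momenta $p_1=p(t_0,t_1,d)$ and $p_2=p(t_1,t_2,d)$ tend to $0$ with $d$. The side lengths $a=\tau(x,y)$, $b=\tau(y,z)$ and $c=t_2-t_0$ satisfy $a+b<c$. Define
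\[
\omega_x:=\operatorname{arsinh}\frac{p_1}{f_0},\qquad\omega_y:=\operatorname{arsinh}\frac{p_1}{f_1}+\operatorname{arsinh}\frac{p_2}{f_1},\qquad\omega_z:=\operatorname{arsinh}\frac{p_2}{f_2}.
\]
By \eqref{eq-dT}, the initial derivative of $\tau(\cdot,z)$ along $[xy]$ is $-\cosh\omega_x$. That of $\tau(x,\cdot)$ is $\cosh\omega_y$ along $[yz]$ and $-\cosh\omega_z$ along $[zy]$. In the comparison triangle the same formulas hold with its hyperbolic angles $\tilde\omega_x,\tilde\omega_y,\tilde\omega_z$. So timelike comparison gives
\[
\omega_x\succeq\tilde\omega_x,\qquad\omega_y\preceq\tilde\omega_y,\qquad\omega_z\succeq\tilde\omega_z.
\]
By the law of sines in $\mathbb L^2(K)$, the quotients $\sinh\tilde\omega_x/S(b)$, $\sinh\tilde\omega_y/S(c)$ and $\sinh\tilde\omega_z/S(a)$ have a common value $\chi>0$. Thus
\[
\chi\big(f_0S(b)+f_2S(a)\big)\preceq p_1+p_2=(1+o(1))f_1\sinh\omega_y\preceq(1+o(1))\,\chi f_1S(c).
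\]
Dividing by $\chi$ and letting $d\to0$, we get
\[
f_0S(t_2-t_1)+f_2S(t_1-t_0)\preceq f_1S(t_2-t_0).
\]
In particular, $f(\xi-\eps)+f(\xi+\eps)\preceq2S'(\eps)f(\xi)$ on $J$. Subtract $2f(\xi)$, divide by $\eps^2$ and let $\eps\to0$ in the sense of distributions. This gives $f''\preceq Kf$ on $J$.
\end{proof}

\begin{prop}\label{prop-X}
Condition (b) holds.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-f}, $f$ is $\vs$-semiconcave and $\mu\succeq0$. Take $t$ above to be a regular point of $f$. For $0<r<2\delta$ define $s(r)\in J$ by $\eta(s(r),t)=r$, and put
\[
A(r):=\frac{f(t)^2}{\int_{s(r)}^tf}-f'(t).
\]
Since $\mu$ has a sign and $t$ is regular, there is $E\ge0$ with $|\mu|([s(r),t))\le Er$ for all such $r$. We claim that $H(\bx,W,A,E)$ holds for all $\bx\in W$.

Let $\beta$ be a geodesic in $W\setminus\{\bx\}$, let $0$ be an interior parameter, and put $r=|\bx\beta|$. For large $p$ there is $s_p\in J$ with $R(s_p,t,p)=r(0)$, and $s_p\nearrow s(r(0))$ as $p\to\infty$. Let $x=(s_p,\bx)$. Let $\gamma$ be a short piece of the future directed lift of $\beta$ through $(t,\beta(0))$ with the \emph{same} momentum $q=p$.

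Then \eqref{eq-hess} holds, so $r$ is $\vs$-semiconcave near $0$ by Lemma~\ref{lem-var}. Suppose that $0$ is regular for $r$. At this parameter $\dot t=e$ and $\dot\sigma=p/f^2$, so the first term on the right of \eqref{eq-var} equals $\cA\dot\sigma^2(1-r')^2$. Hence
\[
r''\preceq\frac\cB p\,(1-r'^2)+\frac\cA p\,(1-r')^2\qquad\text{at }0.
\]
Let $p\to\infty$. Then $f(t)e(t,p)/p\to1$ and $p\Lambda(s_p,t,p)\to\int_{s(r(0))}^tf$, so $\cB/p\to A(r(0))$. The integrand in \eqref{eq-wr1} lies in $[0,1]$, because $|J|<D_K/2$. So $\limsup|\cA|/p\le Er(0)$. This proves the claim.

To expand $A$, write $\Delta=t-s(r)$, $\phi=f'(t)/f(t)$ and $\psi=f''(t)/f(t)$. Taylor's formula gives
\begin{align*}
\frac{f(t)^2}{\int_{s(r)}^tf}&=\frac{f(t)}\Delta\Big(1+\frac\phi2\Delta+\Big(\frac{\phi^2}4-\frac\psi6\Big)\Delta^2+o(\Delta^2)\Big),\\
\frac1r&=\frac{f(t)}\Delta\Big(1-\frac\phi2\Delta+\Big(\frac\psi6-\frac{\phi^2}{12}\Big)\Delta^2+o(\Delta^2)\Big).
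\end{align*}
Subtracting, we find $A(r)=1/r-k_f(t)r/3+o(r)$.

By Theorem~\ref{thm-thin}, $o$ lies in a $\kappa$-domain for each $\kappa\prec k_f(t)$. This holds for all $o$ and almost all $t$, so $X$ has curvature bounded by every $\kappa\prec\kappa_f$. If $\kappa_f$ is infinite, this is the assertion. Otherwise apply Proposition~\ref{prop-closed}.
\end{proof}

\subsection{Sufficiency}

We prove a statement that serves for both local and global comparison. Its Steps 2--4 pass from \eqref{eq-hess} to triangle comparison along the lines of \cite{BS,BKR}.

\begin{prop}\label{prop-suff}
Let $X$ have curvature bounded by $\kappa\in\R$, and let $\mu\succeq0$ and $\nu_\kappa\succeq0$ on an open interval $J\subseteq I$. Let $U\subseteq J\times X$ be open and causally convex, and suppose that timelike related points of $U$ are joined by maximizers. Assume that for each $\kappa'\preceq\kappa$, every projection of a timelike triangle in $U$ with perimeter less than $2\varpi_{\kappa'}$ satisfies $\kappa'$-comparison. Then $U$ is a comparison neighborhood for $K$.
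\end{prop}

\begin{proof}
Regard $u=1/f$ as a function of the conformal time $\int dt/f$. Then $u''+\kappa u=f^{-2}\nu_\kappa$ as measures. Since $u>0$, Sturm comparison shows that
\begin{equation}\label{eq-sturm}
\eta(J):=\int_J1/f\le\varpi_\kappa\qquad\text{if }\vs=-1 .
\end{equation}
By Lemma~\ref{lem-tau}, the projection of a timelike triangle in $U$ has perimeter less than $2\eta(J)$.

\emph{Step 1: the differential inequality.} Let $v\in U$, and let $\gamma$ be a unit speed maximizer in $U$ on which $0<\tau_s(v,\cdot)<D_K$. We show that $m=M(\tau_s(v,\gamma))$ satisfies \eqref{eq-hess}. The hypotheses are invariant under time reversal, so let $\gamma$ lie in $I^+(v)$. By \eqref{eq-wr1} we have $\cA\succeq0$, which settles case (ii) of Lemma~\ref{lem-var}.

In case (i), (A3) shows that $r$ is $\vs$-semiconcave. So it suffices to prove $\cB(1-r'^2)\succeq pr''$ almost everywhere. Where $r<\varpi_\kappa$, this follows from \eqref{eq-A3} and \eqref{eq-wr2}. By \eqref{eq-sturm}, the alternative $r\ge\varpi_\kappa$ occurs only for lower bounds. At such a regular point, \eqref{eq-A3} holds with every constant $\kappa'<\pi^2/r^2$. Letting $\kappa'\nearrow\pi^2/r^2$ gives $r'^2=1$ and $r''\le0$, which suffices.

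\emph{Step 2: hinges.} Let $\gamma$ and $\zeta$ be unit speed maximizers in $U$, of either time orientation, that start at a point $w$. In the notation of \eqref{eq-lift} put
\[
\langle\gamma,\zeta\rangle:=\big(-\dot t_\gamma\dot t_\zeta+f^2\dot\sigma_\gamma\dot\sigma_\zeta\cos\theta\big)\big|_{\lambda=0},
\]
where $\theta$ is the angle between their projections. The second term is zero if one projection is constant. Suppose that $w$, $\zeta(a)$ and $\gamma(\ell)$ are, in some order, the vertices of a timelike triangle with longest side less than $D_K$. We claim that
\begin{equation}\label{eq-hinge}
M\big(\tau_s(\zeta(a),\gamma(\ell))\big)\succeq\Psi\big(a,\ell,\langle\gamma,\zeta\rangle\big),
\end{equation}
where
\[
\Psi(a,\ell,c):=M(a)+M(\ell)+KM(a)M(\ell)+c\,S(a)S(\ell).
\]
The claim is symmetric in $\gamma$ and $\zeta$, so we may assume that $v=\zeta(a)$ is not the middle vertex. Then Step~1 applies to $v$ and $\gamma|_{[0,\ell]}$. By \eqref{eq-dT} and (A1), the initial derivative of $\tau_s(v,\gamma)$ is $\succeq\langle\gamma,\zeta\rangle$. The function $\Psi(a,\cdot,c)$ solves $m''=Km+1$ with initial value $M(a)$ and initial derivative $cS(a)$. Thus (MP) gives \eqref{eq-hinge}.

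\emph{Step 3: a vertex and a point on the opposite side.} Let $x\ll y\ll z$ be a timelike triangle in $U$ with $\tau(x,z)<D_K$. Let $v$ be a vertex, $\gamma\colon[0,\ell]\to U$ the future directed opposite side, and $\tilde m$ as in \eqref{eq-model}. Suppose that $w=\gamma(\lambda_0)$, $0<\lambda_0<\ell$, is timelike related to $v$. Let $\zeta$ be a maximizer from $w$ to $v$, of length $a$, and let $\gamma_\pm$ be the two halves of $\gamma$ starting at $w$.

By (A2), $\langle\gamma_+,\zeta\rangle+\langle\gamma_-,\zeta\rangle\succeq0$. Applying \eqref{eq-hinge} to both halves, we see that
\[
\lambda\mapsto\Psi\big(a,\lambda-\lambda_0,\langle\gamma_+,\zeta\rangle\big)
\]
is $\preceq\tilde m$ at $\lambda=0$ and at $\lambda=\ell$. By (MP) the same holds at $\lambda_0$, that is,
\begin{equation}\label{eq-one}
M(\tau_s(v,w))\preceq\tilde m(\lambda_0).
\end{equation}
For $v=x$ and $v=z$ this is the required comparison.

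Let $v=y$. The parameters with $\gamma(\lambda)\ll y$ form an interval $[0,\lambda_*)$. Let $[0,\tilde\lambda_*)$ be its analogue in the model, so that $\tilde\lambda_*$ is the first zero of $\tilde m$. For lower bounds, \eqref{eq-one} gives $\tilde m>0$ on $[0,\lambda_*)$, whence $\lambda_*\le\tilde\lambda_*$. For upper bounds it gives $\tilde m(\lambda_*)\le0$ by continuity, whence $\tilde\lambda_*\le\lambda_*$. In both cases $\tau(\gamma(\lambda),y)\preceq\tilde\tau(\tilde\gamma(\lambda),\tilde y)$ for all $\lambda$. The inequality for $\tau(y,\gamma(\lambda))$ follows by time reversal.

\emph{Step 4: two arbitrary points.} It remains to treat interior points $w_1\in[vv_1]$ and $w_2\in[vv_2]$ of two different sides. We choose the labels so that $[vv_1]$ has $y$ as an endpoint. Then $v,w_1,v_2$ span a timelike triangle with side $[vv_2]$. Let $\hat v,\hat w_1,\hat v_2$ be its comparison triangle.

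By Step~3, this triangle has the same side lengths as $\tilde v,\tilde w_1,\tilde v_2$, except that $\tilde\tau_s(\hat w_1,\hat v_2)\preceq\tilde\tau_s(\tilde w_1,\tilde v_2)$. By (MP), the functions \eqref{eq-model} for the vertices $\hat w_1$ and $\tilde w_1$ satisfy $\hat m\preceq\tilde m$. Comparing their first and last zeros as in Step~3, we get the second inequality in
\[
\tau(w_1,w_2)\preceq\tilde\tau(\hat w_1,\hat w_2)\preceq\tilde\tau(\tilde w_1,\tilde w_2).
\]
The first is Step~3 for the triangle $v,w_1,v_2$. The same argument applies to $\tau(w_2,w_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Necessity is given by Propositions~\ref{prop-f} and~\ref{prop-X}. Assume (a) and (b), let $(t_*,o)\in Y$, and let $J\Subset I$ be an open interval containing $t_*$. Let $\kappa$ be the essential supremum (infimum) of $k_f$ over $J$. It is finite, since $k_f\preceq Kf^2-f'^2$. Moreover $\kappa\preceq\kappa_f$, so $X$ has curvature bounded by $\kappa$.

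On $J$ we have $\nu_\kappa\succeq0$. For the absolutely continuous part this is the choice of $\kappa$, and for the singular part it follows from (a). For small $\eps$ the open, causally convex set
\[
U:=\{(t,\bz):|\eta(t_*,t)|+|o\bz|<\eps\}
\]
lies in $J\times X$ and projects into a $\kappa$-domain. By Lemma~\ref{lem-tau} and (A1), Proposition~\ref{prop-suff} applies to $U$.
\end{proof}

\begin{ex}\label{ex}
Let $I=\R$.
\begin{enumerate}[label=(\roman*)]
\item For $f=1+t^2$ we have $k_f=2-2t^2$. The cone has timelike curvature bounded below by $K$ if and only if $K\ge2$ and $X$ has curvature bounded below by $2$. The constant in \eqref{eq-old} is $+\infty$ for every $K\ge2$.
\item For $f=\exp|t|$ the cone has timelike curvature bounded above by $K$ if and only if $K\le1$ and $X$ has curvature bounded above by $0$.
\item The product $\R\times_1X$ has \emph{some} lower (upper) timelike curvature bound if and only if $X$ has curvature bounded below (above) by $0$.
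\end{enumerate}
\end{ex}

\subsection{Global bounds}

\begin{thm}\label{thm-global}
Let $X$ be a geodesic space with at least two points and $Y=I\times_fX$.
\begin{enumerate}[label=(\roman*)]
\item Every lower timelike curvature bound of $Y$ holds globally.
\item $Y$ has timelike curvature globally bounded above by $K$ if and only if $f''\ge Kf$ and, for each real $\kappa\ge\kappa_f^-$, all triangles in $X$ of perimeter less than $2\min\{\eta(I),\varpi_\kappa\}$ satisfy upper $\kappa$-comparison.
\end{enumerate}
\end{thm}

\begin{proof}
Each timelike triangle lies in a set $U=J\times X$ with $J\Subset I$. Choose $\kappa$ for $J$ as in the preceding proof. In (i), Theorem~\ref{thm-main} and (A4) give the hypotheses of Proposition~\ref{prop-suff}. In the ``if'' part of (ii) they follow from the assumption, because projected triangles have perimeter less than $2\eta(J)\le2\min\{\eta(I),\varpi_\kappa\}$ by \eqref{eq-sturm}.

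Conversely, suppose that the upper bound is global. By Theorem~\ref{thm-main} and (A5), it suffices to show that geodesics of length less than $\eta(I)$ are unique and vary continuously. Let $0<|\bx\by|<\eta(I)$ and $\by_n\to\by$. Let $\beta$ and $\beta_n$ be any geodesics from $\bx$ to $\by$ and to $\by_n$. By Lemma~\ref{lem-tau} we can choose $x=(s,\bx)$ and $y=(t,\by)$ with $0<\tau(x,y)<D_K$. Choose $z_n=(t_n,\by_n)\gg y$ with $t_n\to t$, and lift $\beta$, $\beta_n$ to maximizers $\gamma$, $\gamma_n$ from $x$ to $y$, $z_n$.

By the law of cosines, the comparison triangles of $x\ll y\ll z_n$ converge to a segment. So for $0<\lambda-\eps<\lambda+\eps<\tau(x,y)$ and large $n$, the upper bound gives
\[
\gamma(\lambda-\eps)\ll\gamma_n(\lambda)\ll\gamma(\lambda+\eps).
\]
Hence $\gamma_n(\lambda)\to\gamma(\lambda)$, and therefore $\beta_n\to\beta$. The choice $\by_n=\by$ gives uniqueness.
\end{proof}

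\section{Warped products over spacetimes}\label{sec-base}

Let $(N,g)$ be a smooth strongly causal spacetime, $f\colon N\to(0,\infty)$ smooth and $X$ a geodesic space. The spacetime $P:=(N\times\R,\,g+f^2dr^2)$ is strongly causal. Guided by Lemma~\ref{lem-tau} and \cite[Def.~3.3]{Ber}, we define $Y=N\times_fX$ on the set $N\times X$ as follows. The points $(b,\bx)$ and $(b',\by)$ have the causal relations and the time separation that $(b,0)$ and $(b',|\bx\by|)$ have in $P$.

For $|c|\le1$ the map $(b,r)\mapsto(b,cr)$ preserves causal and timelike curves and does not shorten them. So the relations and $\tau_P((b,0),(b',r))$ are monotone in $|r|$, and $Y$ is a Lorentzian pre-length space.

We work in small chronological diamonds, which form a basis of causally convex neighborhoods. There $\tau_P$ is the length of the unique connecting geodesic, and it is smooth where it is positive. Along geodesics $(\alpha,\sigma)$ of $P$ the momentum $f^2\dot\sigma$ is constant. By the first variation formula, $\partial_r\tau_P<0$ whenever $r>0$ and $\tau_P>0$.

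If $(b'',\bz)$ lies on a maximizer from $x=(b,\bx)$ to $y=(b',\by)$, then
\[
\tau(x,y)\le\tau_P\big((b,0),(b',|\bx\bz|+|\bz\by|)\big)\le\tau(x,y).
\]
So $|\bx\bz|+|\bz\by|=|\bx\by|$, and $(b'',|\bx\bz|)$ lies on the connecting geodesic in $P$. Thus the maximizers are locally the lifts $(\alpha,\beta\circ\sigma)$, where $(\alpha,\sigma)$ is a timelike geodesic of $P$ and $\beta$ is a geodesic of $X$.

We use the theorem of \cite[Sec.~3]{BKOR}: a smooth strongly causal spacetime has timelike curvature bounded by $K$ if and only if all its timelike planes have sectional curvature $\preceq K$. For unit timelike $u\in TN$ put
\[
k(u):=f\Hess f(u,u)+g(\nabla f,\nabla f).
\]

\begin{thm}\label{thm-base}
If $X$ has at least two points, then $N\times_fX$ has timelike curvature bounded below (above) by $K$ if and only if
\begin{enumerate}[label=(\alph*)]
\item all timelike planes of $P$ have sectional curvature $\preceq K$, and
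\item $X$ has curvature bounded below by $\sup k$ (above by $\inf k$).
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Sufficiency.} The plane spanned by $u$ and $\partial_r$ has curvature $\Hess f(u,u)/f\preceq K$. So the supremum (infimum) $\kappa$ of $k$ over an open set $N'\Subset N$ is finite, and $X$ has curvature bounded by $\kappa$. We claim that the timelike planes $\Pi$ of $P_\kappa:=N'\times_f\mathbb M^2(\kappa)$ have curvature $\preceq K$.

By density we may assume that $\Pi$ projects onto a tangent plane of the fiber. Diagonalize the metric and its fiber part simultaneously on $\Pi$. This gives an orthonormal basis $u_1+v_1$, $u_2+v_2$ with horizontal $u_1\perp u_2$ and vertical $v_1\perp v_2$, whose first vector is timelike. The reflection of the fiber that fixes $v_1$ and reverses $v_2$ is an isometry. So the mixed curvature term vanishes, and
\[
\sec\Pi=|u_2|^2\sec(u_1+v_1,u_2)+|v_2|^2\sec(u_1+v_1,v_2),\qquad|u_2|^2+|v_2|^2=1 .
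\]
The first plane on the right is tangent to a totally geodesic copy of an open subset of $P$, so its curvature is $\preceq K$. For the second, write $u_1=(1+|v_1|^2)^{1/2}u$. The warped product formulas \cite[Prop.~7.42]{ON} give
\[
\sec(u_1+v_1,v_2)=\frac{\Hess f(u,u)}f-|v_1|^2\,\frac{\kappa-k(u)}{f^2}\preceq K .
\]
This proves the claim, so $P_\kappa$ has timelike curvature bounded by $K$.

We now argue as in \cite[Thm.~5.3]{AGKS}. Given a small timelike triangle in $Y$, replace its projection by a comparison triangle in $\mathbb M^2(\kappa)$, and lift the new sides with the same curves $(\alpha,\sigma)$. The result is a small timelike triangle in $P_\kappa$ with the same side lengths. By $\kappa$-comparison and the monotonicity of $\tau_P$ in $r$, time separations on the first triangle are $\preceq$ those on the second. So the first triangle satisfies timelike comparison.

\emph{Necessity.} A geodesic of $X$ of length $\ell$ embeds $N\times(0,\ell)\subseteq P$ into $Y$, preserving $\tau$ and maximizers. By translation invariance $P$ has timelike curvature bounded by $K$, which gives (a).

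Fix $o\in X$ and a future directed unit timelike vector $u$ at $b\in N$. Let $c=(\alpha,\sigma)$ be the null geodesic of $P$ with
\[
c(0)=(b,0),\qquad\dot c(0)=n:=u/f+\partial_r/f^2.
\]
Then $f^2\dot\sigma=1$. For small $r_0>0$ define $\eps=\eps(r_0)$ and $b_0$ by $c(-\eps)=(b_0,-r_0)$.

Let $\bx$ and a geodesic $\beta$ avoiding $\bx$ lie in a small ball $W$ about $o$, and put $r=|\bx\beta|$, $r_0=r(0)$. Take $b_0'\ll b_0$ close to $b_0$. Lift $\beta$ by a timelike geodesic of $P$ through $(b,0)$ whose initial velocity $n'$ is close to $n$. Inequality \eqref{eq-hess} for the point $(b_0',\bx)$, together with $\partial_r\tau_P<0$, shows that $r$ is $\vs$-semiconcave near $0$. Suppose that $0$ is regular.

Let $\Omega:=\frac12\langle\exp^{-1}(\cdot),\exp^{-1}(\cdot)\rangle$, with the exponential map based at $(b_0,-r_0)$. On the chronological future of this point, $M(\tau_P)$ agrees with a smooth function $F=-\Omega+O(\Omega^2)$ of $\Omega$. Everything depends smoothly on $b_0'$ and $n'$, so we may let $b_0'\to b_0$ and $n'\to n$. In an affine parameter the right side of \eqref{eq-hess} carries the factor $-\langle n',n'\rangle$, which tends to $0$. Hence
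\[
(F\circ\hat c)''(0)\succeq0,\qquad\text{where }\ \hat c:=(\alpha,\,r\circ\sigma-r_0).
\]
At the parameter $0$,
\[
\hat c\,'=n+\frac{r'-1}{f^2}\partial_r,\qquad\nabla_{\hat c'}\hat c\,'=\frac{r''\partial_r+(1-r'^2)f\nabla f}{f^4},\qquad\nabla F=-\eps n .
\]
The symmetric form $\Hess F+\langle\cdot,\cdot\rangle$ at $(b,0)$ is $O(\eps^2)$. It annihilates $n$, as one sees by differentiating $\langle\nabla\Omega,\nabla\Omega\rangle=2\Omega$. Since $\langle\hat c\,',\hat c\,'\rangle=-(1-r'^2)/f^2$, we obtain
\[
r''\preceq A(r_0)(1-r'^2)+O(\eps)(1-r')^2,\qquad A(r_0):=\frac{f(b)^2}\eps-u(f).
\]
The constant in $O(\eps)$ depends only on $P$, $K$ and $u$. So $H(\bx,W,A,E)$ holds for all $\bx\in W$, with a fixed $E$.

Finally, the geodesic equation gives $(f\circ\alpha)'(0)=u(f)/f$ and $(f\circ\alpha)''(0)=k(u)/f^3$. Expanding $r_0=\int_{-\eps}^0(f\circ\alpha)^{-2}$, we find
\[
A(r_0)=\frac1{r_0}-\frac{k(u)}3\,r_0+O(r_0^2).
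\]
Theorem~\ref{thm-thin} and Proposition~\ref{prop-closed} now give (b).
\end{proof}

\section{Singularity theorems and rigidity}\label{sec-sing}

We return to $Y=I\times_fX$ with $I=(a,b)$, $f$ continuous, and $X$ a length space with at least two points. As in \cite[Sec.~6]{AGKS}, $Y$ is \emph{timelike geodesically incomplete} if it contains a future or past inextendible timelike geodesic of finite length. If $I\ne\R$, vertical segments provide such geodesics. Our first corollary removes the smoothness assumption from \cite[Cor.~6.4]{AGKS} and adds the sharp bound with its equality case.

\begin{cor}
Let $Y$ have timelike curvature bounded below by $K$.
\begin{enumerate}[label=(\roman*)]
\item If $K<0$, then $b-a\le\pi/\sqrt{-K}$. In case of equality, $f(t)=cS(t-a)$ for some $c>0$, and $X$ has curvature bounded below by $-c^2$.
\item If $K=0$ and $f$ is not constant, then $I\ne\R$.
\end{enumerate}
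In both cases $Y$ is timelike geodesically incomplete.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-main}, $\mu\ge0$. Part (ii) follows, since positive concave functions on $\R$ are constant.

For (i), suppose that $(s,s+D_K)\subseteq I$, and put $S_s:=S(\cdot-s)$. The function $w:=-S_s^2(f/S_s)'$ satisfies $dw=S_s\,d\mu\ge0$ on this interval. Since $S_s^{-2}$ is not integrable at either end, a non-zero value of $w$ would make $f/S_s$ negative near one of the ends. So $f=cS_s$. This function vanishes at both ends, hence $I=(s,s+D_K)$. Finally, $k_f=-c^2$.
\end{proof}

Since condition (b) does not involve $K$, we also get a singularity theorem with no sign condition on $K$.

\begin{cor}
Let $X$ be geodesic, contain a ray, and not be isometric to an interval. If $Y$ has timelike curvature bounded below by some $K\in\R$, then $\log f$ is concave. Moreover, $Y$ is timelike geodesically incomplete, unless $I=\R$, $f$ is constant and $X$ has non-negative curvature.
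\end{cor}

\begin{proof}
An unbounded Alexandrov space with a positive lower curvature bound is a line or a half-line (\cite[Ch.~8]{AKP}, \cite[Thm.~10.4.1]{BBI}). So Theorem~\ref{thm-main} and (A4) force $\kappa_f^+\le0$. Hence $(\log f)''=-\nu_0/f^2\le0$.

Let $I=\R$. If $f$ is constant, then $\kappa_f^+=0$. Otherwise $f$ decays exponentially towards one end of $\R$. The lift of a ray with momentum $1$ towards that end is inextendible, and its length is $\int f/\sqrt{1+f^2}<\infty$.
\end{proof}

A smooth Lorentzian manifold of dimension at least three has constant curvature if its timelike sectional curvatures are bounded on both sides \cite{DN,Har}. The following is a synthetic version for cones.

\begin{cor}
Suppose that every neighborhood of some point of $X$ contains a non-degenerate triangle. If $Y$ has both a lower and an upper timelike curvature bound, then $f$ is smooth and $f''=K_0f$ for a constant $K_0$. Moreover, $k_f$ is constant, $X$ has curvature bounded on both sides by $k_f$, and $Y$ has timelike curvature bounded on both sides by $K_0$.
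\end{cor}

\begin{proof}
By Theorem~\ref{thm-main}, $f$ is locally $C^{1,1}$, and $X$ has the lower bound $\kappa_f^+$ and the upper bound $\kappa_f^-\le\kappa_f^+$. A small non-degenerate triangle cannot satisfy lower comparison with one constant and upper comparison with a smaller one. So $k_f$ equals a constant $\kappa$ almost everywhere.

The equation $ff''=\kappa+f'^2$ shows that $f$ is smooth, and that $f''/f=(\kappa+f'^2)/f^2$ has derivative zero. The last assertion follows from Theorem~\ref{thm-main}.
\end{proof}

\section{Conclusion and outlook}

Timelike curvature bounds of a generalized cone split into two conditions. The constant $K$ constrains only the warping function. The curvature of the fiber is constrained by $ff''-f'^2$ alone, and this constraint is detected near the light cone. For sectional curvature this answers the questions on non-smooth warping functions in \cite[Rem.~6.3 and Sec.~7]{AGKS}. It also answers the question on general bases when the base and the warping function are smooth. Two cases are not treated here:
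\begin{itemize}
\item warped products over a base of higher dimension, when the base or the warping function is not smooth;
\item comparison at the tips that appear when $f$ is allowed to vanish.
\end{itemize}
Theorem~\ref{thm-thin} is purely metric and does not refer to the base, so it may be of use in the first of these problems.

\end{document}
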